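\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newcommand{\R}{\mathbb R}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\begin{document}
\title{The sharp threshold between wavefronts and undamped waves\\ in a non-local delayed reaction-diffusion equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction and main results}

We study what happens behind the front of a travelling wave of the monostable equation
\begin{equation}\label{pde}
u_t(t,x)=u_{xx}(t,x)-u(t,x)+\int_\R K(x-y)g(u(t-h,y))\,dy,\qquad u\ge0,
\end{equation}
where $h\ge 0$ and
\begin{equation}\label{ker}
K\ge0,\qquad \int_\R K(s)\,ds=1,\qquad \int_\R K(s)e^{\lambda s}ds<\infty\quad\text{for all }\lambda\in\R .
\end{equation}
The principal example is the model of So, Wu and Zou \cite{SWZ}, in which $K$ is the heat kernel $K_\alpha(s)=(4\pi\alpha)^{-1/2}e^{-s^2/(4\alpha)}$, $\alpha>0$. Except in Theorem \ref{osc}, the birth function satisfies
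\begin{description}
\item[(H)] $g\in C(\R_+,\R_+)$ is strictly increasing on $[0,s_M]$ and strictly decreasing on $[s_M,\infty)$. Its only fixed points are $0$ and $\kappa>s_M$, and $g'(0)$ exists in $(1,\infty)$.
\end{description}
Put $\zeta=g(s_M)$ and $I=[g(\zeta),\zeta]$. We often use the feedback condition
\begin{description}
\item[(F)] $g(g(\zeta))\ge\kappa$.
\end{description}
It implies that $(g(s)-\kappa)(s-\kappa)\le0$ on $I$.

For $c>0$ and $\epsilon=c^{-2}$, the function $u=\varphi(t+x/c)$ solves (\ref{pde}) if and only if
\begin{equation}\label{tw}
\epsilon\varphi''(t)-\varphi'(t)-\varphi(t)+\int_\R K(s)g(\varphi(t-\sqrt\epsilon s-h))\,ds=0 .
\end{equation}
A bounded positive solution with $\varphi(-\infty)=0$ is a \emph{semi-wavefront}. It is a \emph{wavefront} if also $\varphi(+\infty)=\kappa$.

We use the following results of Trofimchuk, Alvarado and Trofimchuk \cite{TAT}. There are numbers $c_*\le\tilde c_*$ such that semi-wavefronts exist for all positive $c\ge\tilde c_*$ and for no $c<c_*$. The two numbers coincide if $g(s)\le g'(0)s$. Each semi-wavefront satisfies $\varphi\le\zeta$, and its lower and upper limits $\varphi_-,\varphi_+$ at $+\infty$ satisfy
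\begin{equation}\label{incl}
\varphi_->0,\qquad [\varphi_-,\varphi_+]\subseteq g([\varphi_-,\varphi_+]).
\end{equation}
It follows that $[\varphi_-,\varphi_+]\subseteq I$, and that either $\varphi$ is a wavefront or $\varphi_-<\kappa<\varphi_+$.

Our aim is to decide between these two alternatives. The results, stated in Subsections 1.1--1.5, sharpen Theorems 5 and 6 of \cite{TAT}. They are proved in Sections 2--5, with the help of four lemmas collected in the Appendix.

\medskip\noindent{\bf 1.1 The critical slope for the heat kernel.}
By \cite[Theorem 5]{TAT}, every semi-wavefront is a wavefront if (H) and (F) hold, $g$ has negative Schwarzian derivative, and
\begin{equation}\label{old}
\Big(1-\min\Big\{e^{-h},\int_{-ch}^0K(s)\,ds\Big\}\Big)|g'(\kappa)|\le1 .
\end{equation}
Later criteria for (\ref{pde}) require that $\kappa$ attract the iterates of the map $g$ \cite{GPT,YZ,Sol}, or they concern monotone fronts \cite{TPT}. For the local equation, in which $K$ is the Dirac measure, semi-wavefronts that do not converge to $\kappa$ were found in \cite{TTT}. That analysis uses a discrete Lyapunov functional for delay equations, which does not apply to $K_\alpha$.

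Let $K=K_\alpha$ and $h>0$. The characteristic equation of (\ref{tw}) at $\kappa$ is $D(z)=g'(\kappa)$, where
$$D(z)=(1+z-\epsilon z^2)\,e^{hz-\alpha\epsilon z^2}.$$
Let $\omega_c$ be the unique positive solution of $h\omega+\arctan\frac{\omega}{1+\epsilon\omega^2}=\pi$, and define
$$k(c)=-D(i\omega_c)=e^{\alpha\epsilon\omega_c^2}\sqrt{(1+\epsilon\omega_c^2)^2+\omega_c^2}.$$
Since $\omega_c$ increases with $\epsilon$, the function $k(c)$ decreases continuously from $k(0+)=\infty$ to a limit $k(\infty)>1$.

\begin{thm}\label{main}
Let $K=K_\alpha$ and $h>0$, and assume {\rm(H)} and {\rm(F)}.

{\rm(a)} If $|g(s)-\kappa|<k(c)|s-\kappa|$ for all $s\in I\setminus\{\kappa\}$, then every semi-wavefront with speed $c$ is a wavefront.

{\rm(b)} If $g'(\kappa)$ exists and $|g'(\kappa)|>k(c)$, then there is no wavefront with speed $c$. Every semi-wavefront with this speed has undamped oscillations: $\varphi_-<\kappa<\varphi_+$.
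\end{thm}

The two parts involve the same constant, so it cannot be improved in either. Part (a) needs no Schwarzian condition and no smoothness beyond (H).

Define $c^*\in(0,\infty]$ by $k(c^*)=|g'(\kappa)|$, with $c^*=\infty$ if $|g'(\kappa)|\le k(\infty)$. Suppose that $g$ is sub-tangential at both equilibria:
$$g(s)\le g'(0)s\ \text{ on }\R_+,\qquad |g(s)-\kappa|<|g'(\kappa)||s-\kappa|\ \text{ on }I\setminus\{\kappa\}.$$
Then Theorem \ref{main} shows that \emph{wavefronts exist if and only if $c_*\le c\le c^*$}. This range may be empty.

\medskip\noindent{\bf 1.2 Nicholson's blowflies equation.}
For $g(s)=pse^{-s}$ we have $\kappa=\ln p$ and $g'(\kappa)=1-\ln p$. If $1<p\le e^2$, all semi-wavefronts are wavefronts by (\ref{incl}). If $p>e^2$, then $g$ is not sub-tangential at $\kappa$. Nevertheless, the linear threshold remains exact on a range of such $p$.

\begin{thm}\label{nich}
Let $K=K_\alpha$, $h>0$ and $g(s)=pse^{-s}$ with $e^2<p\le e^{7/3}$. A semi-wavefront with speed $c$ is a wavefront if and only if $\ln p-1\le k(c)$. Hence wavefronts exist if and only if $c_*\le c\le c^*$.
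\end{thm}

\noindent{\bf 1.3 Convergence for general kernels.}
The convergence statements above follow from a criterion that holds for every kernel. Bounded solutions of (\ref{tw}) satisfy $\varphi=N*g(\varphi)$, where $N$ is the probability density with Fourier transform
$$\widehat N(\omega)=\frac{e^{-i\omega h}}{1+i\omega+\epsilon\omega^2}\int_\R K(s)e^{-i\omega\sqrt\epsilon s}ds .$$
For $k>0$ put $\Psi_k(s)=(g(s)-\kappa)^2+k(s-\kappa)(g(s)-\kappa)$.

\begin{thm}\label{freq}
Assume {\rm(\ref{ker})} and {\rm(H)}. Suppose that, for some $k>0$, $q\in\R$ and $\delta,\tau\ge0$,
\begin{align}
1+k\,\Re\big[(1+iq\omega)\widehat N(\omega)\big]&\ge\delta\cos^2(\omega\tau/2),&&\omega\in\R,\label{f1}\\
\Psi_k(s_1)+\Psi_k(s_2)&\le\tfrac\delta2\big(g(s_1)+g(s_2)-2\kappa\big)^2,&&s_1,s_2\in I,\label{f2}
\end{align}
with equality in {\rm(\ref{f2})} only if $g(s_1)=g(s_2)=\kappa$. Then every semi-wavefront with speed $c$ is a wavefront.
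\end{thm}

For $\delta=0$, (\ref{f1}) is Popov's condition from the theory of absolute stability \cite{Pop}; see \cite{AR} for other frequency conditions for delay equations. The case $\delta>0$ allows $g$ to leave the sector. In general Popov's condition is only sufficient. For the heat kernel we prove that it holds up to the linear threshold $k=k(c)$ (Lemma \ref{popov}).

\medskip\noindent{\bf 1.4 Oscillation of wavefronts.}
Theorem 6 of \cite{TAT} shows that wavefronts oscillate when the characteristic equation at $\kappa$ has no negative root. It requires $K$ to have compact support, which excludes $K_\alpha$; see also the discussion in \cite[Section 1]{TPT}. We remove this restriction.

\begin{thm}\label{osc}
Assume {\rm(\ref{ker})}. Let $g$ be continuous, with $g(\kappa)=\kappa$ and $g'(\kappa)<0$. Suppose that
$$\epsilon z^2-z-1+g'(\kappa)e^{-zh}\int_\R K(s)e^{-z\sqrt\epsilon s}ds\ne0\qquad\text{for all }z<0 .$$
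If $\varphi$ is a bounded non-constant solution of {\rm(\ref{tw})} with $\varphi(+\infty)=\kappa$, then $\varphi-\kappa$ takes both signs on every half-line $[T,\infty)$.
\end{thm}

\noindent{\bf 1.5 An example, and what is not proved.}
The example in \cite[Subsection 1.6]{TAT} reduces to $K=K_\alpha$ and $g(s)=9se^{-s}$. Here (\ref{old}) can hold only if $h\le1.80\ldots$. Theorem \ref{nich} settles all $h>0$, $\alpha$ and $c$. Every $c\ge c_*$ is a wavefront speed exactly when $k(\infty)\ge\ln 9-1$, that is, when $h\le3.88\ldots$. For larger delays $c^*$ is finite, and all faster waves have undamped oscillations.

For general $g$, Theorem \ref{main} leaves open the speeds at which $k(c)$ lies between $|g'(\kappa)|$ and $\sup_{s\in I}|g(s)-\kappa|/|s-\kappa|$. In particular, we do not claim that (a) covers every case of (\ref{old}). Nicholson's function satisfies (F) for $e<p\le16.99$, so Theorem \ref{main} applies throughout this range. We close the gap only for $p\le e^{7/3}=10.31\ldots$.

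\section{Proofs of Theorem \ref{freq} and Theorem \ref{main}(a)}

Let $\tilde\varphi$ be a locally uniform limit of translates $\varphi(t_n+\cdot)$, $t_n\to+\infty$, of a semi-wavefront. It solves (\ref{tw}) and takes values in $I$. By compactness, it suffices to prove that $\tilde\varphi\equiv\kappa$.

Put $y=\tilde\varphi-\kappa$ and $G=g(\tilde\varphi)-\kappa$, so that $y=N*G$ and $y'=N'*G$. Define
$$\mathcal Lf=f+k(N+qN')*f-\tfrac\delta4\big(2f+f(\cdot+\tau)+f(\cdot-\tau)\big).$$
This is convolution with a finite signed measure that has a finite first moment. By (\ref{f1}) and Plancherel's theorem, $\int G_T\,\mathcal LG_T\ge0$ for $G_T=G\mathbf 1_{[-T,T]}$. Also, by (\ref{f2}),
$$W(t):=\tfrac\delta4\big(G(t)+G(t+\tau)\big)^2-\tfrac12\Psi_k(\tilde\varphi(t))-\tfrac12\Psi_k(\tilde\varphi(t+\tau))\ge0 .$$
Expanding $G\,\mathcal LG$, we obtain
$$0\le\int_\R G_T\,\mathcal LG_T\,dt=-\int_{-T}^TW\,dt+E(T).$$
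The error $E(T)$ consists of three parts:
\begin{itemize}
\item the term $-\int G_T\,\mathcal L(G-G_T)$, which is bounded because of the first moment;
\item the term $kq\int_{-T}^TGy'\,dt=kq\int_{\tilde\varphi(-T)}^{\tilde\varphi(T)}(g(s)-\kappa)\,ds$;
\item integrals of $\Psi_k(\tilde\varphi)$ and of quadratic expressions in $G$, taken over intervals of length $\tau$ adjacent to $\pm T$.
\end{itemize}
Thus $E$ is bounded and $W\in L^1(\R)$. Since $W$ is uniformly continuous, $W(\pm\infty)=0$. The equality case of (\ref{f2}) gives $G(\pm\infty)=0$, and hence $y(\pm\infty)=0$. Now each part of $E(T)$ tends to zero. Therefore $W\equiv0$, so $G\equiv0$ and $y\equiv0$. This proves Theorem \ref{freq}.

For Theorem \ref{main}(a), take $k=k(c)$ and $\delta=0$. Since $\widehat N(\omega)=1/D(i\omega)$, Lemma \ref{popov} gives (\ref{f1}). By (F) and the hypothesis of (a), $\Psi_k(s)<0$ whenever $s\in I$ and $g(s)\ne\kappa$. This is (\ref{f2}). \hfill$\blacksquare$

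\section{Proof of Theorem \ref{main}(b)}

Write $1+z-\epsilon z^2=(1+az)(1-bz)$ with $a>b>0$, and put $\sigma=\alpha\epsilon$ and $A=|g'(\kappa)|$. For $\Im z>0$ define, with principal values,
$$\theta(z)=\arg(1+az)+\arg(1-bz)+\Im(hz-\sigma z^2).$$
This is a branch of $\arg D(z)$. Suppose that $A>k(c)$ and that $\varphi$ is a wavefront. Put $y=\varphi-\kappa$ and $G=g(\varphi)-\kappa$. Then
\begin{equation}\label{chain}
(1+a\partial_t)(1-b\partial_t)y=(K_\sigma*G)(\cdot-h),
\end{equation}
so $y$ is real analytic. Let $S(f)$ and $S(f,T)$ denote the numbers of sign changes of $f$ on $\R$ and on $(-\infty,T]$. We shall show that the tail of $y$ oscillates too fast to be joined to the leading edge.

\medskip\noindent\emph{Step 1: $\varphi'>0$ near $-\infty$.}
The functions $\varphi+a\varphi'$ and $\varphi-b\varphi'$ are bounded. Each solves a first order equation with the non-negative right-hand side $(K_\sigma*g(\varphi))(\cdot-h)$, so each is non-negative. Hence $|\varphi'|\le\varphi/b$.

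Suppose that $\varphi'(t_n)\le0$ for some $t_n\to-\infty$. The functions $\varphi(t_n+\cdot)/\varphi(t_n)$ lie between $e^{-|t|/b}$ and $e^{|t|/b}$. A subsequence converges in $C^1_{loc}$ to a positive solution $Y$ of (\ref{lin}) with $r=g'(0)$, and $Y'(0)\le0$.

By Lemma \ref{expand}, $Y$ is a finite sum of eigensolutions. By positivity and Lemma \ref{roots}(i), its rightmost and leftmost exponents are real. On the real axis, $D$ is positive only on $(-1/a,1/b)$. There it is strictly log-concave, with $D(0)=1$ and $D'(0)>0$. Hence the real roots of $D=g'(0)$ are positive, and there are at most two, $\lambda_1\le\lambda_2$, counted with multiplicity. By Lemma \ref{roots}(i), the strip $\lambda_1\le\Re z\le\lambda_2$ contains no other root. Positivity now forces $Y=c_1e^{\lambda_1t}+c_2e^{\lambda_2t}$ with $c_1,c_2\ge0$. So $Y'(0)>0$, a contradiction.

\medskip\noindent\emph{Step 2: for every $T$,}
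\begin{equation}\label{plusone}
S(G,T)\le S(y,T)+1 .
\end{equation}
Define $\ell_j\in(0,s_M)$ by $g(\ell_0)=\kappa$ and $g(\ell_{j+1})=\ell_j$. Then $\ell_j\downarrow0$, and $\ell_0\le g(\zeta)$ by (F). Hence $(g(s)-\ell_j)(s-\ell_{j+1})\ge0$ on $[0,\zeta]$.

The density $N$ is a convolution of two one-sided exponential densities with a Gaussian. It is therefore a P\'olya frequency density, and $S(N*f)\le S(f)$ for bounded continuous $f$ \cite{Kar}. Consequently
$$S(\varphi-\ell_j)\le S(g(\varphi)-\ell_j)\le S(\varphi-\ell_{j+1}).$$
By Step 1, $S(\varphi-\ell_j)=1$ for large $j$. Thus $S(\varphi-\ell_0)\le1$. Wherever $G\neq0$, it has the sign of $-y(\varphi-\ell_0)$. This proves (\ref{plusone}).

\medskip\noindent\emph{Step 3: $y$ does not decay superexponentially.}
Suppose that $e^{\gamma t}y(t)\to0$ as $t\to+\infty$ for every $\gamma$. Put $f=G+Ay$, and choose $T$ such that $|f|\le A|y|/6$ on $[T,\infty)$. By (\ref{chain}), the bilateral Laplace transforms satisfy $(D+A)\widehat y=\widehat f$ for $\Re z<0$. Plancherel's theorem on the lines of Lemma \ref{roots}(iii) gives
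$$\tfrac A3\|e^{\gamma_jt}y\|_2\le\|e^{\gamma_jt}f\|_2\le\tfrac A6\|e^{\gamma_jt}y\|_2+Ce^{\gamma_jT}.$$
Letting $\gamma_j\to\infty$, we find that $y=0$ on $[T,\infty)$. This contradicts analyticity.

\medskip\noindent\emph{Step 4: the tail is close to an eigensolution.}
By Step 3, there are $\gamma>0$ and $T_n\to+\infty$ with $|y(T_n)|e^{\gamma T_n}\to\infty$. Let $t_n$ maximize $|y(t)|\min\{1,e^{\gamma(t-T_n)}\}$; these points are P\'olya peaks. Then $|y(t_n)|e^{\gamma t_n}\ge|y(T_n)|e^{\gamma T_n}$, so $t_n\to+\infty$. Moreover,
$$|y(t_n+t)|\le|y(t_n)|\max\{1,e^{-\gamma t}\},\qquad t\in\R .$$
We have $|G|\le C|y|$ on $\R$, and $G=-Ay+o(|y|)$ at $+\infty$. Hence a subsequence of $y(t_n+\cdot)/|y(t_n)|$ converges in $C^2_{loc}$ to a non-zero solution of (\ref{lin}) with $r=-A$, and this solution is bounded on $\R_+$.

By Lemmas \ref{expand} and \ref{roots}, its leading term at $+\infty$ comes from one pair of simple roots $z,\bar z$, where
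$$z=-\nu+i\omega,\qquad \nu\ge0,\quad \omega>0,\qquad \theta:=\theta(z)\in\{3\pi,5\pi,\dots\}.$$
Put $U(\rho,t)=(K_\rho*G)(t)$ for $0<\rho\le\sigma$, and $U(0,t)=G(t)$. Translate further to the right and use a diagonal argument. This gives $t_n'\to+\infty$ and $c_n>0$ such that
$$c_n\,y(t_n'+t)\to\Re\, e^{zt},\qquad c_n\,U(\rho,t_n'+t)\to\Re\big(D(z)e^{zt+\rho z^2}\big).$$
The first limit holds in $C^2_{loc}$, and the second locally uniformly on $[0,\sigma]\times\R$. Fix a large $n$ and move the origin to $t_n'$.

\medskip\noindent\emph{Step 5: counting sign changes.}
Put $w=y-by'$ and $v=w+aw'=U(\sigma,\cdot-h)$. Both are analytic and tend to $-\kappa$ at $-\infty$. Let
$$\beta_1=\arg(1+az)\in(0,\pi),\qquad \beta_2=-\arg(1-bz)\in(0,\pi/2),$$
so that $\theta=\beta_1-\beta_2+h\omega+2\sigma\nu\omega$. On a fixed large interval, and up to positive factors, $y$, $w$ and $v$ are close to $\cos\omega t$, $\cos(\omega t-\beta_2)$ and $\cos(\omega t+\beta_1-\beta_2)$. For $y$ and $w$ the approximation is in $C^1$. We claim that
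\begin{equation}\label{count}
S(y,0)\le S\Big(w,\frac{\beta_2}\omega\Big)\le S\Big(v,\frac{\beta_2-\beta_1}\omega\Big)\le S\Big(G,-\frac\theta\omega\Big).
\end{equation}

The function $y$ has $S(y,0)+1$ sign changes up to and including its zero near $\pi/(2\omega)$. Between any two of them, $w=-be^{t/b}(e^{-t/b}y)'$ changes sign. Since $w>0$ between $\beta_2/\omega$ and that zero, the first inequality follows.

Next, $e^{t/a}w$ vanishes at $-\infty$ and at each sign change of $w$. The last sign change in $(-\infty,\beta_2/\omega]$ lies near $(\beta_2-\pi/2)/\omega$. Hence $v=ae^{-t/a}(e^{t/a}w)'$ has at least $S(w,\beta_2/\omega)$ sign changes before that point. None of them exceeds $(\beta_2-\beta_1)/\omega$, because $\beta_1<\pi$. This is the second inequality.

Finally, $U$ solves the heat equation, and $U\to-\kappa$ as $t\to-\infty$, uniformly in $\rho$. It is positive on the segment $t=-\theta/\omega+2\nu\rho$, $0\le\rho\le\sigma$, which ends at $t=(\beta_2-\beta_1)/\omega-h$. Sturm's theorem \cite{Mat,Ang} says that the number of sign changes of a solution of $U_\rho=U_{tt}+2\nu U_t$ on an interval does not increase as long as the solution does not vanish at the endpoints. Applied in the coordinate $t-2\nu\rho$, it gives the third inequality.

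The function $y$ changes sign exactly $\theta/\pi$ times on $[-\theta/\omega,0]$. So (\ref{count}) and (\ref{plusone}) yield
$$S(y,0)\le S(y,-\theta/\omega)+1=S(y,0)-\theta/\pi+1 .$$
Since $S(y,0)$ is finite, $\theta\le\pi$. This contradicts $\theta\ge3\pi$. \hfill$\blacksquare$

\section{Proof of Theorem \ref{nich}}

Here $g(s)=se^{\kappa-s}$ and $A=\kappa-1\in(1,4/3]$. Condition (F) holds because $0.88<g(\zeta)<\kappa<g(0.88)$. By Theorem \ref{main}(b), it remains to prove convergence when $A\le k(c)$.

On the branch $s>1$, regard $\Lambda=\kappa-s$ as a function of $v=g(s)-\kappa$. With $z=s-2>-1$,
$$\Lambda'''(v)=\frac{3(g'')^2-g'g'''}{|g'|^5}=\frac{(1+2z^2)e^{3z}}{(1+z)^5}\,e^{-3(A-1)}\ge\frac34e^{-3(A-1)} .$$
For $z\le0$ the last inequality follows from $e^{3z}\ge(1+z)^3$. For $z\ge0$, expanding the exponential to fourth order gives
$$(1+2z^2)e^{3z}-\tfrac34(1+z)^5\ge(1-3z)(\tfrac14-z^2)+8z^4 .$$
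The product on the right is negative only on $(\frac13,\frac12)$. There its modulus is at most $5/72$, which is less than $8/81$.

Since $A\Lambda'(0)=1$ and $A\Lambda''(0)=-(A-1)/A^2$, Taylor's formula gives
\begin{equation}\label{cubic}
\Psi_A(s)=v^2-Av\Lambda\le\beta v^3-\gamma v^4,\qquad \beta=\frac{A-1}{2A^2},\quad\gamma=\frac A8e^{-3(A-1)} .
\end{equation}
If $s\in I$ and $s<1$, then $v\ge0$, and the same value of $v$ is attained at a point of $(1,\kappa]$, where $\kappa-s$ is smaller. So the bound (\ref{cubic}) for $\Psi_A$ holds on all of $I$. Put $\gamma_0=27\beta^2/4$. The ratio
$$\gamma_0/\gamma=\tfrac{27}2(A-1)^2e^{3(A-1)}A^{-5}$$
increases on $(1,4/3]$ and is less than $0.97$ at $A=4/3$. Therefore $\Psi_A(s)<\beta v^3-\gamma_0v^4$ whenever $v\ne0$.

In particular $\Psi_A(s)<v^2/27$, and so $|v|<\frac{27}{26}A|s-\kappa|\le\frac{18}{13}|s-\kappa|$. If $k(c)\ge18/13$, Theorem \ref{main}(a) applies.

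Let now $A\le k=k(c)<18/13$. Lemma \ref{slack} gives (\ref{f1}) with $\delta=1/3$ and $\tau=\pi/\omega_c$. To check (\ref{f2}), we use the inequality
\begin{equation}\label{two}
V_1^3-V_1^4+V_2^3-V_2^4\le\tfrac98(V_1+V_2)^2,\qquad V_1,V_2\in\R .
\end{equation}
With $V_{1,2}=P\pm Q$ it reads $P^3-P^4+(3P-6P^2)Q^2-Q^4\le\frac94P^2$. If $0<P<1/2$, the maximum of the left side over $Q$ is $\frac94P^2-8P^3(1-P)$. Otherwise the left side is at most $P^3-P^4\le P^2/4$. This proves (\ref{two}).

By (F), $\Psi_k\le\Psi_A$ on $I$. Taking $V_j=\gamma_0v_j/\beta$ in (\ref{two}), we obtain
$$\Psi_k(s_1)+\Psi_k(s_2)\le\frac{9\beta^2}{8\gamma_0}(v_1+v_2)^2=\frac16(v_1+v_2)^2,$$
with strict inequality unless $v_1=v_2=0$. Theorem \ref{freq} completes the proof. \hfill$\blacksquare$

\section{Proof of Theorem \ref{osc}}

Put $y=\varphi-\kappa$, $G=g(\varphi)-\kappa$ and $A=|g'(\kappa)|$. Let $\nu$ be the image of $K(s)\,ds$ under $s\mapsto h+\sqrt\epsilon s$, and let $M(\gamma)=\int e^{\gamma r}d\nu(r)$.

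The hypothesis gives $\epsilon\gamma^2+\gamma-1<AM(\gamma)$ for all $\gamma\ge0$. Thus $\nu$ charges $(0,\infty)$, and $M(\gamma)\ge c_0e^{2\rho\gamma}$ for $\gamma\geq0$, with some $c_0,\rho>0$. Hence there are small $\eta,\gamma_0>0$ such that
\begin{equation}\label{gap}
\epsilon\lambda^2+\lambda-1\le(A-2\eta)M(\lambda),\qquad\lambda\ge-\gamma_0 .
\end{equation}
For a test function $\xi$ put $\xi_\nu(t)=\int\xi(t+r)\,d\nu(r)$. Multiplying (\ref{tw}) by $\xi$ and integrating by parts gives
\begin{equation}\label{test}
\int_\R\big[y(\epsilon\xi''+\xi'-\xi)+G\xi_\nu\big]dt=0 .
\end{equation}

\medskip\noindent\emph{Claim I: if $y$ is eventually of one sign, then it eventually vanishes.}
Changing the signs of both $y$ and $G$ if necessary, we may assume that $y\ge0$ and $G\le-(A-\eta)y$ on $[T,\infty)$. For $\gamma\ge1$ and $0<\mu\le1$, take
$$\xi(t)=e^{\gamma t}\big(1+e^{\mu(t-L)}\big)^{-(\gamma+\gamma_0)/\mu}.$$
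Then $\lambda=\xi'/\xi$ takes values in $(-\gamma_0,\gamma)$, and $-(\gamma+\gamma_0)\mu/4\le\lambda'\le0$. Therefore
$$\xi''\le\lambda^2\xi,\qquad \xi(t+r)\ge\xi(t)\,e^{\lambda(t)r-(\gamma+\gamma_0)\mu r^2/8}.$$
If $\mu$ is small, depending on $\gamma$ but not on $L$, these estimates and (\ref{gap}) give
$$(A-\eta)\xi_\nu-(\epsilon\xi''+\xi'-\xi)\ge\tfrac\eta2M(\lambda)\xi .$$
Since $\xi\le e^{\gamma t}$ and $\gamma^2=O(M(\gamma))$, the part of (\ref{test}) over $(-\infty,T]$ is at most $CM(\gamma)e^{\gamma T}$, with $C$ independent of $\gamma,\mu,L$. Thus
$$\tfrac\eta2\int_T^\infty yM(\lambda)\xi\,dt\le CM(\gamma)e^{\gamma T}.$$
As $L\to\infty$, we have $\lambda\to\gamma$ and $\xi\to e^{\gamma t}$. Fatou's lemma gives $\int_T^\infty ye^{\gamma(t-T)}dt\le2C/\eta$ for every $\gamma\ge1$. Hence $y=0$ on $[T,\infty)$.

\medskip\noindent\emph{Claim II: $y$ does not eventually vanish.}
Otherwise let $T$ be the least number such that $y=0$ on $[T,\infty)$. Now (\ref{test}) holds with $\xi=e^{\gamma t}$. It shows that $\int Ge^{\gamma t}dt=O(\gamma e^{\gamma(T-2\rho)})$ as $\gamma\to\infty$. Consequently the function
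$$\Phi(z)=\int_0^\rho G(T-\rho+t)e^{zt}dt$$
is bounded on the positive real axis. It is also bounded for $\Re z\le0$, and it is entire of exponential type. By the Phragm\'en--Lindel\"of theorem $\Phi$ is constant, and hence zero. (This is the classical argument for bounded moments.) So $G=0$ on $[T-\rho,T]$. Since $g'(\kappa)\ne0$, the function $y$ vanishes in a neighbourhood of $T$. This contradicts the choice of $T$. \hfill$\blacksquare$

\section{Appendix}

Here $D(z)=(1+az)(1-bz)e^{hz-\sigma z^2}$ with $a>b>0$ and $h,\sigma>0$. For $\omega>0$ write $D(i\omega)=Re^{i\theta}$, where $\theta=h\omega+\arctan a\omega-\arctan b\omega>0$.

Until the end of Lemma \ref{slack} we rescale $\omega$, and with it $a,b,h,\sigma$, so that $\theta(1)=\pi$. A bar denotes the value at $\omega=1$, and $k=\bar R$. For $j\in\{a,b\}$ put
$$\psi_j=\arctan j\omega,\qquad u_j=\sin^2\psi_j,\qquad v_j=\sin\psi_j\cos\psi_j,\qquad w_j=\psi_j-v_j .$$
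Then
$$m:=\omega R'/R=u_a+u_b+2\sigma\omega^2,\qquad n:=\omega\theta'=\theta-w_a+w_b .$$
Since $w_j=\int_0^{\psi_j}2\sin^2\psi\,d\psi$, we have
\begin{equation}\label{w1}
u_j^2\le w_j\le\tfrac\pi2u_j,\qquad \tfrac\pi2-w_j\ge2v_j,\qquad \tfrac\pi2<\bar n<\pi .
\end{equation}
Put $\mu=\bar u_b$. With $z=b\omega$, the quotients
$$\frac{w_b}{z^3}=\int_0^1\frac{2r^2\,dr}{(1+z^2r^2)^2},\qquad \frac{w_b}{zu_b}=\int_0^1\frac{(1-r^2)\,dr}{1+z^2r^2}$$
decrease in $z$. Hence
\begin{equation}\label{w2}
w_b\ge\omega^3\bar w_b,\qquad w_b\ge\omega\mu u_b\qquad(\omega\le1).
\end{equation}
Decompose the phase as
$$\theta=\big[(\pi-\bar\psi_a)\omega+\psi_a\big]+\omega\int_1^\omega w_b(r)r^{-2}dr .$$
The bracket equals $\pi$ at $\omega=1$, and its derivative exceeds $\pi-\bar\psi_a>\pi/2$. So $\vartheta:=\theta-\pi/2$ satisfies
\begin{equation}\label{th}
\vartheta\le\tfrac\pi2\omega-\tfrac12\bar w_b\,\omega(1-\omega^2)\quad(\omega\le1),\qquad
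\vartheta\ge\tfrac\pi2\omega+\bar w_b(\omega-1)\quad(\omega\ge1).
\end{equation}
In particular, $\omega_c$ is unique. Note also that $(\theta/\omega)'=(w_b-w_a)/\omega^2<0$. Finally, set
$$q=\bar m/\bar n,\qquad H=\sin\vartheta-q\omega\cos\vartheta,\qquad \mathcal P=1+k\,\Re\frac{1+iq\omega}{D(i\omega)}=1-\frac{kH}R .$$

\begin{lem}\label{popov}
$\mathcal P(\omega)\ge0$ for all real $\omega$.
\end{lem}

\begin{proof}
Since $\mathcal P$ is even, we take $\omega>0$. Differentiation gives
$$\omega H'-mH=X\cos\vartheta-(m-q\omega n)\sin\vartheta,\qquad X=n+q\omega(m-1).$$
The identities $u_j-\bar u_j\omega^2=(1-\omega^2)\bar u_ju_j$ and $\omega v_j-\bar v_j\omega^2=(1-\omega^2)\bar v_ju_j$ show that $m-q\omega n=(1-\omega^2)Y$, where
$$Y=\bar u_au_a+\bar u_bu_b+q(\bar v_bu_b-\bar v_au_a)\le\bar u_a+(\mu+q/2)u_b .$$
We shall prove that
\begin{equation}\label{ZY}
Z:=\frac{X\cot\vartheta}{1-\omega^2}\ge Y\qquad\text{if }\ 0<\vartheta<\pi,\quad H>0,\quad\omega\ne1 .
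\end{equation}
At such points $H/R$ is then non-decreasing for $\omega<1$ and non-increasing for $\omega>1$. Now $H<0$ when $\vartheta\le0$, while $H>0$ when $\pi/2\le\vartheta<\pi$. Together with (\ref{th}), this gives $H/R\le\bar H/\bar R=1/k$ whenever $\vartheta<\pi$.

\emph{A lower bound for $X$.} Under the conditions in (\ref{ZY}),
\begin{equation}\label{X}
X\ge\vartheta+w_b+q\omega u_b .
\end{equation}
This amounts to $q\omega(1-u_a-2\sigma\omega^2)\le\tilde w:=\pi/2-w_a$, and we may assume that the left side is positive. By (\ref{w1}), $1-u_a\le\tilde w$. If $\omega<1/2$, then $q\omega<\tan\vartheta<1$, which suffices. If $\omega\ge1/2$, we use $q\le\bar m\le2\bar u_a+2\sigma$ and
$$2\bar u_a\omega(1-u_a)=2\bar v_av_a\le\frac{\tilde w}2,\qquad 2\sigma\omega(1-u_a-2\sigma\omega^2)\le\frac{(1-u_a)^2}{4\omega}\le\frac{\tilde w}2 .$$

\emph{Proof of (\ref{ZY}) for $\omega<1$.} Put $\eta=\bar w_b/\pi\in[\mu^2/\pi,1/2)$. By (\ref{th}), $2\vartheta/\pi\le\omega(1-\eta(1-\omega^2))$. The Becker--Stark inequality $\vartheta\cot\vartheta\ge1-(2\vartheta/\pi)^2$, valid on $(0,\pi/2)$ \cite{BS}, therefore gives
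$$\vartheta\cot\vartheta\ge(1-\omega^2)\big(1+\tfrac32\eta\omega^2\big),\qquad \cot\vartheta\ge C\,\frac{1-\omega^2}\omega,\qquad C=\tfrac2\pi(1+\eta).$$
Combine these with (\ref{X}), (\ref{w2}) and $\omega^2\ge u_b(1-\mu)/\mu$:
$$Z-Y\ge1-\bar u_a+u_b\Big[\frac{3\mu(1-\mu)}{2\pi}+(C-1)\mu+\Big(C-\frac12\Big)q\Big].$$
Here $q\ge(\bar u_a+\mu)/\pi$, $u_b\le1$ and $0<C-\frac12<1$. So we may drop the term $1-\bar u_a$ and replace $q$ by $(1+\mu)/\pi$. Substituting $C\ge\frac2\pi(1+\mu^2/\pi)$ and expanding, we find that the bracket is then at least
$$0.04+\mu\,(0.15-0.42\mu+0.26\mu^2)\ge0.02\qquad(0\le\mu\le1).$$

\emph{Proof of (\ref{ZY}) for $\omega>1$.} By (\ref{th}), $\omega<2$ and
$$-\cot\vartheta\ge\vartheta-\frac\pi2\ge\Big(\frac\pi4+\frac{\bar w_b}2\Big)\frac{\omega^2-1}\omega .$$
Hence, by (\ref{X}),
$$Z\ge\Big(\frac\pi4+\frac{\bar w_b}2\Big)\Big(\frac\pi2+\frac{\bar w_b}2+qu_b\Big)\ge\frac{\pi^2}8+\frac{3\pi}8\mu^2+\frac{qu_b}2>1+\mu+\frac{qu_b}2\ge Y .$$
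The strict inequality holds because $\frac{3\pi}2\big(\frac{\pi^2}8-1\big)>1$.

\emph{The case $\vartheta\ge\pi$.} Since $\theta/\omega$ decreases, $\omega\ge3/2$. It suffices to show that $R^2/k^2\ge1+q^2\omega^2$. With $U=\omega^2-1$, Bernoulli's inequality gives
\begin{equation}\label{R}
R^2/k^2=(1+\bar u_aU)(1+\bar u_bU)e^{2\sigma U}\ge\max\{1+\bar mU,\ \omega^{2\bar m}\}.
\end{equation}
If $\bar m\le1$, then $q^2\omega^2\le\frac4{\pi^2}\cdot\frac95\,\bar mU\le\bar mU$. If $\bar m\ge1$, then $(\omega^{2\bar m}-1)/\omega^2$ increases in $\omega$. So it is enough that $(9/4)^{\bar m}-1\ge9\bar m^2/\pi^2$. Expanding the exponential to fourth order and using $\bar m^2\ge4\bar m-4$, we get
$$\frac{(9/4)^{\bar m}-1}{\bar m^2}\ge\frac{0.81}{\bar m}+0.328+0.088\bar m+0.017\bar m^2\ge\frac{0.81}{\bar m}+0.156\bar m+0.26>0.97>\frac9{\pi^2}.\qedhere$$
\end{proof}

\begin{lem}\label{slack}
If $k\le18/13$, then $\mathcal P(\omega)\ge\frac13\cos^2(\pi\omega/2)$ for all real $\omega$.
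\end{lem}

\begin{proof}
From $k^2=(1+a^2)(1+b^2)e^{2\sigma}$ we obtain
$$a<1,\qquad b^3<0.24,\qquad\bar m\le2\ln k<0.651,\qquad a^2\le k^2\bar m\le1.92\,\bar m .$$
Since $\bar\psi_a<\pi/4$, we also have $\bar n>2.856$. Thus $q<0.23$ and $\bar m/\bar n^2<0.08$.

Put $t=\omega-1$, $d=\theta-\pi$ and $\varrho=R/k$. Then $H=\cos d+q\omega\sin d$, and the claim reads $\mathcal P\ge\frac13\sin^2(\pi t/2)$. The decomposition of $\theta$ and the monotonicity of $\theta/\omega$ give $3\pi/4\le d/t\le\pi$.

\emph{The case $0\le\omega\le1/2$.} Here $H\le\cos(3\pi/8)<0.39$ and $1/\varrho\le k$. Hence $\mathcal P>1/3$.

\emph{The case $|t|\le1/2$.} The function $\varrho$ is convex, being a product of positive increasing convex functions. So $\varrho\ge1+q\bar nt$. Also $\theta''\le2b^3\omega\le0.72$, so $\bar nt\ge d-0.36t^2$. Since $|d|\le\pi/2$, it follows that
\begin{align*}
\varrho-H&\ge1-\cos d+q\,(d-\sin d-t\sin d-0.36t^2)\\
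&\ge d^2\big(0.405-0.23\,(0.262+0.425+0.066)\big)\ge1.28\,t^2 .
\end{align*}
As $\ln R$ is concave in $\omega^2$, we have $\varrho\le k^{5/4}<1.51$. Thus $\mathcal P\ge0.84\,t^2\ge\frac13(\pi t/2)^2$.

\emph{The case $\omega\ge3/2$.} Write $\mathcal P=1-B\cos\Theta$, where $B=\sqrt{1+q^2\omega^2}/\varrho$ and $\Theta=d-\arctan q\omega$. We may assume that $B>2/3$. Put $V=\bar m(\omega^2-1)$. Then $q^2\omega^2\le0.144V$, and (\ref{R}) gives
$$B\le B_0(V):=\sqrt{\frac{1+0.144V}{1+V}} .$$
In particular $V<1.85$. Since $2z^2/(1+z^2)^2\le0.65z$ for $z\geq 0$, we have $w_a\le0.325a^2\omega^2$. Therefore $\Delta:=\pi t-\Theta$ satisfies
$$0\le\Delta=\omega\int_1^\omega\frac{w_a-w_b}{r^2}\,dr+\arctan q\omega\le\Delta_0(V):=0.624V+0.38\sqrt V .$$
The function $\Delta_0^2/9$ is convex, $1-B_0$ is concave, and both vanish at $V=0$. At $V=1.85$ the former is less than $0.32$ and the latter exceeds $1/3$. Hence $\Delta^2/9\le1-B$. Finally, $|\sin(\pi t/2)|\le|\sin(\Theta/2)|+\Delta/2$, and so
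$$\tfrac13\sin^2(\pi t/2)\le\tfrac43\sin^2(\Theta/2)+\Delta^2/9\le2B\sin^2(\Theta/2)+1-B=\mathcal P.\qedhere$$
\end{proof}

We now return to the original scale and to the function $\theta(z)$ of Section 3.

\begin{lem}\label{roots}
{\rm(i)} For each real $\xi$, the function $|D(\xi+i\omega)|$ increases strictly to $\infty$ in $\omega\ge0$. Moreover, $D'(z)\neq0$ for non-real $z$.

{\rm(ii)} Let $A>k(c)$. Every root of $D(z)=-A$ with $\Re z\le0$ is non-real. Those with $\Im z>0$ satisfy $\theta(z)\ge3\pi$.

{\rm(iii)} For $A>k(c)$, there are $\gamma_j\to\infty$ such that $|D(z)+A|\ge A/3$ on the lines $\Re z=-\gamma_j$.
\end{lem}

\begin{proof}
For $z=\xi+i\omega$ with $\omega>0$,
$$\partial_\xi\theta=-\partial_\omega\ln|D|=\Im(D'/D)=-\omega\Big(2\sigma+\frac{a^2}{|1+az|^2}+\frac{b^2}{|1-bz|^2}\Big)<0 .$$
This proves (i).

The set $\{|D|=A,\ \omega>0\}$ is therefore a graph $\omega=\Omega(\xi)$ over $\{\xi:|D(\xi)|<A\}$. By the Cauchy--Riemann equations, along this graph
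$$d\theta/d\xi=\partial_\xi\theta+(\partial_\omega\theta)^2/\partial_\xi\theta<0 .$$
Since $A>k(c)$, we have $\Omega(0)>\omega_c$. Hence $\theta>\pi$ at $\xi=0$, and $\theta$ increases as we move to the left. The graph cannot reach the negative real axis, where the limits of $\theta$ are $0$ and $\pi$. So it lies over the whole half-line $\xi\le0$, and $\theta>\pi$ on it. At a root of $D=-A$, the value of $\theta$ is an odd multiple of $\pi$. This proves (ii).

For large $\gamma$ and $z=-\gamma+i\omega$ with $\omega\ge0$, we have
$$D'/D=-2\sigma z+O(1),\qquad \ln|D|=\sigma(\omega^2-\gamma^2)+O(\gamma+\omega).$$
On the interval of $\omega$ where $|\ln|D/A||\le1/2$, we thus have $\omega/\gamma\to1$ and $\partial_\omega\theta/\partial_\omega\ln|D|\to1$ as $\gamma\to\infty$. On this interval, $\theta$ therefore differs by at most $1$ from its value on the graph. That value is continuous in $\gamma$ and tends to $\infty$. Choose $\gamma_j$ so that it belongs to $2\pi\mathbb Z$. At each point of the line $\Re z=-\gamma_j$, either $\Re D>0$ or $|\ln|D/A||>1/2$. In both cases $|D+A|\ge A/3$.
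\end{proof}

The last lemma is standard, and we include its short proof.

\begin{lem}\label{expand}
Let $r\in\R$, and let $Y\in C^2(\R)$ satisfy $|Y(t)|\le Ce^{\gamma|t|}$ and
\begin{equation}\label{lin}
\epsilon Y''-Y'-Y+r\,(K_\sigma*Y)(\cdot-h)=0\quad\text{on }\R .
\end{equation}
Then $Y$ is a finite sum of eigensolutions $p(t)e^{zt}$, where $D(z)=r$ and the degree of the polynomial $p$ is less than the multiplicity of $z$.
\end{lem}

\begin{proof}
Use a smooth cut-off to write $Y=Y_++Y_-$, with $Y_\pm$ supported in $\{\pm t\ge-1\}$. Let $f$ be the left side of (\ref{lin}) evaluated on $Y_+$. Then $-f$ is its value on $Y_-$, so $f$ decays faster than any exponential at both ends. Its Laplace transform $\widehat f$ is entire and bounded in vertical strips.

In such strips, the symbol $\chi(z)=\epsilon z^2-z-1+re^{\sigma z^2-hz}$ is asymptotic to $\epsilon z^2$. Choose $\gamma'>\gamma$ such that $\chi\ne0$ on $\Re z=\pm\gamma'$. Then $Y_\pm$ is the inverse transform of $\pm\widehat f/\chi$ along $\Re z=\pm\gamma'$. Hence $Y$ is the sum of the finitely many residues of $e^{zt}\widehat f/\chi$ between these two lines.
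\end{proof}

\begin{thebibliography}{99}
\bibitem{Ang} S. Angenent, The zero set of a solution of a parabolic equation, J. Reine Angew. Math. 390 (1988) 79--96.
\bibitem{AR} M. Anikushin, A. Romanov, Frequency conditions for the global stability of nonlinear delay equations with several equilibria, arXiv:2306.04716.
\bibitem{BS} M. Becker, E.L. Stark, On a hierarchy of quolynomial inequalities for $\tan x$, Univ. Beograd. Publ. Elektrotehn. Fak. Ser. Mat. Fiz. 602--633 (1978) 133--138.
\bibitem{GPT} C. Gomez, H. Prado, S. Trofimchuk, Separation dichotomy and wavefronts for a nonlinear convolution equation, J. Math. Anal. Appl. 420 (2014) 1--19.
\bibitem{Kar} S. Karlin, Total Positivity, Vol. I, Stanford University Press, 1968.
\bibitem{Mat} H. Matano, Nonincrease of the lap-number of a solution for a one-dimensional semilinear parabolic equation, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 29 (1982) 401--441.
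\bibitem{Pop} V.M. Popov, Absolute stability of nonlinear systems of automatic control, Automat. Remote Control 22 (1962) 857--875.
\bibitem{SWZ} J.W.-H. So, J. Wu, X. Zou, A reaction-diffusion model for a single species with age structure. I. Travelling wavefronts on unbounded domains, Proc. R. Soc. Lond. A 457 (2001) 1841--1853.
\bibitem{Sol} A. Solar, Stability of non-monotone and backward waves for delay non-local reaction-diffusion equations, arXiv:1808.07200.
\bibitem{TAT} E. Trofimchuk, P. Alvarado, S. Trofimchuk, On the geometry of wave solutions of a delayed reaction-diffusion equation, J. Differential Equations 246 (2009) 1422--1444.
\bibitem{TPT} E. Trofimchuk, M. Pinto, S. Trofimchuk, Monotone waves for non-monotone and non-local monostable reaction-diffusion equations, J. Differential Equations 261 (2016) 1203--1236.
\bibitem{TTT} E. Trofimchuk, V. Tkachenko, S. Trofimchuk, Slowly oscillating wave solutions of a single species reaction-diffusion equation with delay, J. Differential Equations 245 (2008) 2307--2332.
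\bibitem{YZ} T. Yi, X. Zou, Asymptotic behavior, spreading speeds, and traveling waves of nonmonotone dynamical systems, SIAM J. Math. Anal. 47 (2015) 3005--3034.
\end{thebibliography}
\end{document}
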